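\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tz}{\widetilde{\zeta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hess}{Hess}

\title{Non-quasihomogeneous duals of invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mirror of an invertible polynomial with non-reduced canonical weights is a Landau--Ginzburg orbifold rather than a singularity. We show that an infinite class of quasihomogeneous orbifolds is realized by isolated hypersurface singularities which are not semiquasihomogeneous. They are perturbations of the determinant of a symmetric $3\times 3$ matrix. Such a singularity has the spectrum and the finite monodromy of the orbifold, and its vanishing cycles are built from those of the two sectors. In this way the Saito duality of monodromy zeta functions extends, without passing to roots, to pairs of singularities only one of which is quasihomogeneous.
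\end{abstract}

\section*{Introduction}

Arnold's strange duality \cite{Ar} exchanges the characteristic polynomials of the monodromy by a rule due to K.~Saito \cite{Sa}. With respect to a degree $d$, the Saito dual of $\varphi(t)=\prod_{m|d}(1-t^m)^{s_m}$ is
$$
\varphi^\ast(t)=\prod_{m|d}(1-t^{d/m})^{-s_m}.
$$
Let $W$ be an invertible polynomial of chain or loop type and let $W^T$ be its Berglund--H\"ubsch transpose. W.~Ebeling and S.~M.~Gusein-Zade \cite{EG1} proved that the reduced monodromy zeta functions of $W$ and $W^T$ are Saito dual, up to inversion, if both canonical systems of weights are reduced. Otherwise the zeta functions have to be replaced by roots of them.

One can avoid roots by allowing the dual object to be an orbifold, that is, a polynomial with a finite group of symmetries \cite{BH,EG2}. An orbifold has exponents \cite{ET1}, a Jacobian algebra \cite{BTW1,Sh} and a version of the Milnor lattice \cite{EG3}. These are defined as sums over the group, and one would like to know when they belong to an actual singularity. The classical instance is the orbifold $(x^{2m}+v^2,\{\pm1\})$, which corresponds to $D_{m+1}$. Further instances were found among the simple and the exceptional unimodal singularities \cite{BTW1,BTW2,ET2}. In these cases the singularity is again quasihomogeneous. This seems unavoidable, because all the invariants of the orbifold come from a $\CC^\ast$-action.

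We shall show that it is not. Let $W(x_1,x_2,x_3,z)$ be a quasihomogeneous polynomial of degree $1$ with an isolated critical point. Suppose that $W$ is even in $x=(x_1,x_2,x_3)$ and that the weights of the $x_i$ add up to less than $1/2$. Write $W(x,z)=G(xx^T,z)$ and consider the germ
\begin{equation}\label{f}
f(X,z)=\det X+G(X,z),
\end{equation}
where $X$ is a symmetric $3\times3$ matrix. We prove that $f$ has an isolated critical point (Theorem~\ref{algebra}). It has the spectrum and the monodromy of the $\ZZ_2$-orbifold defined by $W$, but it is not semiquasihomogeneous in any coordinates (Theorem~\ref{spectrum}). The twisted sector is generated by the function $\det X$. The correspondence holds over the integers: we express a distinguished basis of vanishing cycles of $f$, and hence its Coxeter--Dynkin diagram, in terms of $W$ and $W(0,z)$ (Theorem~\ref{cycles}). For suitable invertible $W$ the germ $f$ is Saito dual to the invertible polynomial $W^T+x_0^2$, whose canonical weights are not reduced (Theorem~\ref{duality}).

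The idea comes from a borderline case. If $G$ is a cubic form in $X$ alone, then $\det X+\sigma^2G$ is a family of cubic fourfolds degenerating to the secant variety of the Veronese surface. Its limit Hodge structure comes from the K3 surface branched along the sextic $W=0$ (B.~Hassett \cite{Ha}; see also \cite{La}). In that case all the functions are homogeneous. Our proofs do not use these results. They rest on a Cayley type identity for the symmetric determinant (see \cite{CSS} for such identities).

\section{Determinants and orbifolds}\label{setup}

Let $x=(x_1,x_2,x_3)^T$ and $z=(z_1,\dots,z_k)$, $k\ge0$. Throughout the paper, $W(x,z)$ is a polynomial with an isolated critical point at the origin. It is quasihomogeneous of degree $1$ for positive rational weights $a_1,a_2,a_3$, $w_1,\dots,w_k$, and it satisfies
$$
W(-x,z)=W(x,z),\qquad a:=a_1+a_2+a_3<\tfrac12 .
$$
We put $\eps=\frac12-a$, $w=w_1+\dots+w_k$ and $n=k+6$. All the weights are less than $1$. The polynomial $W_0(z)=W(0,z)$ also has an isolated critical point, since the $x$-derivatives of $W$ vanish for $x=0$. We write $A(\cdot)$ for the Milnor algebra and $\mu(\cdot)$ for its dimension. For $k=0$ we have $A(W_0)=\CC$, and the monodromy of $W_0$ is the identity.

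Consider the suspensions
$$
\tW=W+v_1^2+v_2^2+v_3^2,\qquad \tW_0=W_0+v_1^2+\dots+v_6^2
$$
in $n$ variables. The involution $\iota(x,z,v)=(-x,z,-v)$ preserves $\tW$ and has determinant $1$ and age $3$. We normalize spectral numbers to lie in $(0,n)$. The exponents of the orbifold $(\tW,\langle\iota\rangle)$ are those of the $\iota$-invariant part of the vanishing cohomology of $\tW$, together with those of $\tW_0$ (the twisted sector) \cite{ET1}. The equivariant Koszul complex gives their generating function $t^{\alpha_1}\chi(t)$, where $\alpha_1=a+w+\frac32$ and
\begin{equation}\label{chi}
\chi(t)=\left(\frac12\prod_{i=1}^3\frac{1-t^{1-a_i}}{1-t^{a_i}}+\frac12\prod_{i=1}^3\frac{1+t^{1-a_i}}{1+t^{a_i}}+t^{1+\eps}\right)\prod_{j=1}^k\frac{1-t^{1-w_j}}{1-t^{w_j}} .
\end{equation}

Let $X=(X_{ij})$ be a symmetric $3\times3$ matrix of variables with $\wt X_{ij}=a_i+a_j$. Put $N=\det X$ and let $X^\#$ be the adjugate matrix, so that
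$$
XX^\#=N\cdot{\rm Id},\qquad (X^\#)^\#=NX,\qquad \det X^\#=N^2 .
$$
The substitution $X=xx^T$ identifies $\CC[X]/(X^\#_{ij})$ with the ring of even polynomials in $x$. Let $G(X,z)$ be any quasihomogeneous polynomial of degree $1$ with $G(xx^T,z)=W(x,z)$, and define $f:(\CC^n,0)\to(\CC,0)$ by (\ref{f}). The summand $N$ has weight $2a=1-2\eps<1$ and a non-isolated singularity.

Let $\nabla$ be the symmetric matrix of the operators $\nabla_{ij}=\frac12(1+\delta_{ij})\,\partial/\partial X_{ij}$. From
$$
N=X_{11}X_{22}X_{33}+2X_{12}X_{13}X_{23}-X_{11}X_{23}^2-X_{22}X_{13}^2-X_{33}X_{12}^2
$$
one checks directly that
\begin{equation}\label{cayley}
\nabla N=X^\#,\qquad \nabla^\#N=\tfrac32X,\qquad \sum_l\nabla_{lj}X_{il}=2\delta_{ij}.
\end{equation}

We shall use the deformation
$$
G_s=G+\tr(SX)+s_1z_1+\dots+s_kz_k,\qquad s=(S,s_1,\dots,s_k),
$$
where $S$ is a symmetric matrix. The parameters get the positive weights for which $G_s$ has degree $1$. We put
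$$
f_s=N+G_s,\qquad W_s=G_s(xx^T,z),\qquad W_{0,s}=G_s(0,z),\qquad Q=\nabla G_s ,
$$
and define $\tW_s$, $\tW_{0,s}$ by adding squares as above. Let $\tau\ast$ denote the action of $\tau>0$ given by the weights, and put $\sigma=\tau^\eps$. Then
\begin{equation}\label{scale}
\tau^{-1}f_{\tau\ast s}(\tau\ast X,\tau\ast z)=\sigma^{-2}N+G_s=:F_\sigma(X,z).
\end{equation}

For generic $s$ the function $W_s$ is Morse. Away from $x=0$ this follows from Sard's theorem, since $(x,z)\mapsto(xx^T,z)$ is an immersion there. On $x=0$ the critical points are those of $W_{0,s}$, and
\begin{equation}\label{hessW}
\Hess W_s=8\det Q\cdot\Hess W_{0,s},
\end{equation}
which is non-zero for generic $s$. Here $\Hess$ is the Hessian determinant. Thus $W_s$ has $\mu(W_0)$ critical points fixed by $x\mapsto-x$ and $\nu=\frac12(\mu(W)-\mu(W_0))$ free orbits of critical points. Different orbits have different critical values for generic $s$, because the gradient of a critical value with respect to $s$ is $(xx^T,z)$. As a representation of $\ZZ_2$, the algebra $A(W)$ is isomorphic to the space of functions on these points. Hence its even part $A(W)^{\rm ev}$ has dimension $\nu+\mu(W_0)$.

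\begin{lemma}\label{points}
Fix a generic $s$ and let $\sigma\to0$.
\begin{itemize}
\item[{\rm 1)}] For each free orbit $\{(\pm x,z)\}$ there is a non-degenerate critical point of $F_\sigma$ tending to $(xx^T,z)$. At this point
$$
\sigma^6\Hess F_\sigma\to\tfrac12\Hess W_s,\qquad \sigma^{-3}N\to0 .
$$
\item[{\rm 2)}] For each fixed critical point $(0,z)$ there are two non-degenerate critical points of $F_\sigma$ tending to $(0,z)$, with different critical values. At these points
$$
\sigma^6\Hess F_\sigma\to2\Hess W_s,\qquad \sigma^{-3}N\to\pm\sqrt{-\det Q}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
1) We may assume that $x_1\ne0$. Use the coordinates $\xi=(X_{11},X_{12},X_{13})$, $z$ and $R_{ij}=\sigma^{-1}(X_{ij}-X_{1i}X_{1j}/X_{11})$, $2\le i\le j\le3$. Then
$$
F_\sigma=X_{11}\det R+W_s+O(\sigma)
$$
is holomorphic at $\sigma=0$, where it has a non-degenerate critical point with $R=0$. This point persists, with $R=O(\sigma)$. Therefore $\sigma^{-3}N=\sigma^{-1}X_{11}\det R\to0$. The Hessian in the new coordinates is $\sigma^6\Hess F_\sigma$. The Hessian of $X_{11}\det R$ with respect to $R$ is $2x_1^6$, and $\det(\partial\xi/\partial x)=2x_1^3$. This gives the factor $2x_1^6/4x_1^6=\frac12$.

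2) Put $X=\sigma Y$. The equations of a critical point become
$$
Y^\#=-Q(\sigma Y,z),\qquad \partial_zG_s(\sigma Y,z)=0 .
$$
The map $Y\mapsto Y^\#$ is an unramified double covering of the space of invertible symmetric matrices. So for $\sigma=0$ there are two simple solutions $(\pm Y,z)$, with $(\det Y)^2=-\det Q$, and they persist. Their critical values are $W_s(0,z)\mp2\sigma\det Y+O(\sigma^2)$. The Hessian of $N$ is a relative invariant of $GL_3$ of degree $6$, and evaluation at the identity gives $\Hess N=-16N^2$. Thus $\sigma^6\Hess F_\sigma\to-16(\det Y)^2\Hess W_{0,s}$, which equals $2\Hess W_s$ by (\ref{hessW}).
\end{proof}

\section{The Milnor algebra}

We treat $y=N$ as an additional generator and give it the weight $1+\eps$, instead of its natural weight $1-2\eps$. Let $F^\gamma A(f)$ be the ideal generated by the monomials in $X_{ij}$, $z_j$, $y$ of weight at least $\gamma$. In this section $Q=\nabla G$.

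\begin{theorem}\label{algebra}
The germ $f$ has an isolated critical point with Milnor number
$$
\mu=\tfrac12\left(\mu(W)+3\mu(W_0)\right).
$$
The associated graded algebra of $A(f)$ is
$$
B=A(W)^{\rm ev}\oplus A(W_0)\,y,\qquad X_{ij}\,y=0,\qquad y^2=-\det Q .
$$
\end{theorem}

\begin{proof}
In $A(f)$ one has $\partial_zG=0$ and $X^\#=-Q$. Multiplying the latter equation by $X$, taking its adjugate and taking its determinant, we get
$$
XQ=-y\cdot{\rm Id},\qquad yX=Q^\#,\qquad y^2=-\det Q .
$$
In $X^\#=-Q$ the weight of the right hand side exceeds that of the left hand side by $2\eps$. In the next two equations it does so by $\eps$, and the last equation is homogeneous. Hence $X^\#$, $XQ$, $\partial_zG$, $yX$ and $y^2+\det Q$ vanish in ${\rm gr}_FA(f)$.

For $X=xx^T$ one has $2(XQ)_{ij}=x_i\,\partial W/\partial x_j$. We therefore obtain a surjection
$$
A(W)^{\rm ev}\oplus A(W_0)\,y\to{\rm gr}_FA(f).
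$$
The filtration is separated by Krull's theorem. It follows that $\dim A(f)\le\nu+2\mu(W_0)$, and in particular the critical point is isolated.

On the other hand, by (\ref{scale}) and Lemma~\ref{points}, the deformation $f_{\tau\ast s}$ of $f$ has $\nu+2\mu(W_0)$ different critical points which tend to the origin as $\tau\to0$. Thus $\mu=\nu+2\mu(W_0)$, and the surjection is an isomorphism.
\end{proof}

The algebra $B$ has the form of an orbifold Jacobian algebra \cite{BTW1,Sh}: the square of the generator of the twisted sector is proportional to the Hessian in the normal directions. Its Poincar\'e polynomial is $\chi(t)$.

\begin{example}
For $e\ge4$ the germ $\det X+X_{11}^e+X_{22}^e+X_{33}^e$ corresponds to $W=x_1^{2e}+x_2^{2e}+x_3^{2e}$. One has $\mu=\frac12((2e-1)^3+3)$, which is $173$ for $e=4$.
\end{example}

\section{Spectrum and monodromy}

We recall some facts about Brieskorn lattices (see \cite{SS,He1}). Put $\mathcal A=\CC[[X,z,s,b]]$ and
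$$
\hH=\mathcal A\Big/\sum_\partial(\partial f_s-b\,\partial)\mathcal A,
$$
where $\partial$ runs over the partial derivatives with respect to $X$ and $z$. This is the completed Brieskorn module of the family $f_s$. It is free of rank $\mu$ over $\CC[[s,b]]$. The class $[P]$ of $P$ corresponds to the form $P\,dX\,dz$. There is an operator $\lambda$ on $\hH$ with $\lambda b=b\lambda+b^2$ and with $\lambda[P]=[f_sP]$ for $P$ independent of $b$. One has $b=\partial_\lambda^{-1}$.

For $s=0$ we index the $V$-filtration so that $b^{-1}\lambda-\gamma$ is nilpotent on ${\rm gr}_V^\gamma$. The spectral numbers are the jumps of the induced filtration on $\hH/(s,b)=A(f)$. The monodromy is semisimple if and only if these nilpotent operators vanish.

Define $\cH(W_s)$ and $\cH(W_{0,s})$ in the same way, using polynomials instead of power series, and put
$$
\cH=\cH(W_s)^{\rm ev}\oplus\cH(W_{0,s}).
$$
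Adding a square $v^2$ to a function does not change the $\CC[s,b]$-module. It adds $\frac12b$ to $\lambda$, because $[v^2P]=\frac12b[P]$. We let $\lambda$ act on $\cH$ as on the invariant part of the Brieskorn module of $\tW_s$ and on the Brieskorn module of $\tW_{0,s}$. For $P$, $P'$ independent of $b$ this means
\begin{equation}\label{lambda0}
\lambda(P,P')=\left((W_s+\tfrac32b)P,\ (W_{0,s}+3b)P'\right).
\end{equation}
Give $b$ and $\lambda$ the weight $1$. We grade $\cH$ by
\begin{equation}\label{deg}
\deg(P,0)=\wt P+\alpha_1,\qquad \deg(0,P')=\wt P'+\alpha_1+1+\eps=\wt P'+w+3 .
\end{equation}
These are the weights of the corresponding $n$-forms. By Euler's formula, $\lambda=\gamma b$ on the part of degree $\gamma$ of $\cH/(s)$. The module $\cH$ is free over $\CC[s,b]$. A basis $e_1,\dots,e_\mu$ is given by monomial bases of $A(W)^{\rm ev}$ and of $A(W_0)$. It contains $(1,0)$ and $(0,1)$, and its degrees $\alpha_1,\dots,\alpha_\mu$ are the exponents of the orbifold.

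For $P\in\mathcal A$ put
$$
\langle P\rangle=[NP]-\tfrac32\,b\,[P]\in\hH .
$$
Filter $\mathcal A^2$ by the degree (\ref{deg}). Let $F^\bullet\hH$ be the image of this filtration under the map $(P,P')\mapsto[P]+\langle P'\rangle$. We lift the $e_i$ to monomials in $X$ and $z$, and denote their images in $\hH$ by $e_i$ as well.

\begin{lemma}\label{graded}
The elements $e_i$ form a basis of $\hH$ over $\CC[[s,b]]$. An element $\sum\phi_ie_i$ lies in $F^\gamma\hH$ if and only if each $\phi_i$ has weighted order at least $\gamma-\alpha_i$. One has $\lambda F^\gamma\subset F^{\gamma+1}$, and there is an isomorphism ${\rm gr}_F\hH\cong\cH$ commuting with $s$, $b$ and $\lambda$.
\end{lemma}

\begin{proof}
Consider the symmetric matrix $\hQ=Q-b\nabla$ of operators on $\mathcal A$. Its entries commute, since $Q$ is a gradient. We claim that, for all $P\in\mathcal A$,
\begin{align}
[X^\#_{ij}P]&=-[\hQ_{ij}P],\label{r1}\\
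[(X\hQ)_{ij}P-\tfrac12\delta_{ij}bP]&=-\delta_{ij}\langle P\rangle,\label{r2}\\
\langle X_{ij}P\rangle&=[\hQ^\#_{ij}P],\label{r3}\\
[D_jP]=\langle D_jP\rangle&=0,\qquad\text{where } D_j=\partial_{z_j}G_s-b\,\partial_{z_j}.\label{r4}
\end{align}
Equations (\ref{r1}) and (\ref{r4}) follow from the definition of $\hH$. Applying (\ref{r1}) to $\delta_{ij}N=\sum_lX^\#_{lj}X_{il}$ and using (\ref{cayley}), we get
\begin{equation}\label{r2a}
\delta_{ij}[NP]=-[(X\hQ)_{ij}P]+2\delta_{ij}b[P],
\end{equation}
which is (\ref{r2}). Applying (\ref{r1}) twice, we get
$$
[X^\#_{ij}X^\#_{lm}P]=[\hQ_{ij}\hQ_{lm}P]+b\,[(\nabla_{ij}\nabla_{lm}N)P].
$$
Since $(X^\#)^\#=NX$ and $\nabla^\#N=\frac32X$, this gives $[NX_{ij}P]=[\hQ^\#_{ij}P]+\frac32b[X_{ij}P]$, which is (\ref{r3}).

For homogeneous $P$, the right hand sides of (\ref{r1}), (\ref{r2}), (\ref{r3}) have greater degree in $\mathcal A^2$ than the left hand sides, by $2\eps$, $\eps$, $\eps$ respectively. Moreover, the left hand sides of (\ref{r1})--(\ref{r4}) are exactly the relations which present $\cH$ as a quotient of $\CC[X,z,s,b]^2$. Indeed, (\ref{r1}) imposes $X=xx^T$ in the first summand, (\ref{r3}) imposes $X=0$ in the second one, and for $X=xx^T$ one has
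$$
(\partial_{x_j}W_s-b\,\partial_{x_j})(x_iP)=2(X\hQ)_{ij}P-\delta_{ij}bP .
$$
So, modulo (\ref{r1})--(\ref{r4}), a homogeneous element of $\mathcal A^2$ equals a combination of the $e_i$ of the same degree plus terms of higher degree. The relations are continuous in $P$ and the set of degrees is discrete. We can therefore iterate, and every element of $F^\gamma\hH$ takes the form $\sum\phi_ie_i$ with $\phi_i$ of order at least $\gamma-\alpha_i$. By Theorem~\ref{algebra}, the number of the $e_i$ equals the rank of the free module $\hH$. Hence they form a basis, and ${\rm gr}_F\hH\cong\cH$.

It remains to compute $\lambda$. Put $E=(X\hQ)_{11}$, so that $E(NP)=N\,EP-bNP$. By (\ref{r3}) and (\ref{r2a}),
\begin{align*}
[(\det\hQ)P]=\langle EP\rangle&=[E(NP)]+b[NP]-\tfrac32b[EP]\\
&=-[N^2P]+\tfrac92b[NP]-3b^2[P].
\end{align*}
Using this and $\lambda b=b\lambda+b^2$, we obtain, for $P$ independent of $b$,
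\begin{align*}
\lambda[P]&=[G_sP]+\tfrac32b[P]+\langle P\rangle,\\
\lambda\langle P\rangle&=\langle G_sP\rangle+3b\langle P\rangle-[(\det\hQ)P].
\end{align*}
In both lines the first two terms raise the degree by $1$ and the last term raises it by $1+\eps$. The first two terms give (\ref{lambda0}).
\end{proof}

\begin{theorem}\label{spectrum}
The spectrum of $f$ coincides with the set of exponents of the orbifold $(\tW,\langle\iota\rangle)$, and the monodromy operator of $f$ has finite order. The germ $f$ is not right equivalent to a semiquasihomogeneous one.
\end{theorem}

\begin{proof}
Put $s=0$ and extend $F$ to the localization with respect to $b$. By Lemma~\ref{graded}, it is a discrete filtration by $\CC[[b]]$-lattices, one has $bF^\gamma=F^{\gamma+1}$, and $b^{-1}\lambda$ acts on ${\rm gr}_F^\gamma$ as the scalar $\gamma$. Therefore $F$ is the $V$-filtration. The spectral numbers are $\alpha_1,\dots,\alpha_\mu$, and the monodromy is semisimple with the eigenvalues $\exp(2\pi\sqrt{-1}\,\alpha_i)$.

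The induced filtration on $A(f)$, shifted so as to start at $0$, is the filtration of Theorem~\ref{algebra}. It consists of ideals, so it does not depend on the choice of the volume form. Thus the graded algebra $B$ is an invariant of right equivalence. For a semiquasihomogeneous germ the corresponding algebra is the Milnor algebra of the principal part, which is generated in degrees less than $1$. The element $y\in B$ has degree $1+\eps$ and does not lie in the subalgebra $A(W)^{\rm ev}$ generated by such elements.
\end{proof}

In many cases the spectrum itself shows that $f$ is far from being quasihomogeneous.

\begin{corollary}\label{notqh}
Let $k=0$ and $a_1\le a_2\le a_3$. Suppose that $\gamma_0=2a_1+2a_2$ is at most $1/2$ and differs from all $a_i+a_j$. Then no quasihomogeneous singularity has the spectrum of $f$. In particular, no connected $\mu$-constant family contains both $f$ and a semiquasihomogeneous germ.
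\end{corollary}

\begin{proof}
Write $\chi(t)$ as a formal product $\prod_{\gamma>0}(1-t^\gamma)^{m_\gamma}$. In degrees at most $1/2$ the algebra $B$ coincides with $\CC[X]/(X^\#_{ij})$. The lowest degree of a relation is $\gamma_0$, and there is no generator of this degree. So $m_{\gamma_0}>0$. The weights $q_i$ of a quasihomogeneous singularity can be chosen in $(0,\frac12]$, and the product $\prod(1-t^{1-q_i})/(1-t^{q_i})$ has $m_\gamma\le0$ for all $\gamma\le\frac12$. Finally, the spectrum is constant in $\mu$-constant families \cite{Va}.
\end{proof}

The corollary applies, for instance, to $\det X+X_{11}^e+X_{22}^e+X_{33}^e$ for all $e\ge4$.

\section{Vanishing cycles}

In this section we assume that $n$ is odd. This can be achieved by adding the square of a new variable $z_{k+1}$ to $W$, which replaces $f$ by its suspension. Let $L(\cdot)$ denote the Milnor lattice. We choose the sign of the intersection form so that vanishing cycles have square $2$.

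Fix a generic $s$. Choose a representative $p_i$, $i\in I$, of each free orbit of critical points of $\tW_s$, and let $p_j$, $j\in J$, be the fixed critical points. Choose a distinguished system of paths from a regular value to the critical values. It defines vanishing cycles $\delta_i$, $\iota\delta_i$, $\delta_j$ in $L(\tW)$. One has $\iota\delta_j=\delta_j$, because $\det\iota=1$. The points $p_j$ correspond to the critical points of $\tW_{0,s}$, with the same critical values. So the same paths define vanishing cycles $\delta_j^0$ in $L(\tW_0)$.

\begin{theorem}\label{cycles}
The germ $f$ has a distinguished basis of vanishing cycles $\Delta_i$ $(i\in I)$, $\Delta_j^+$, $\Delta_j^-$ $(j\in J)$, ordered as the paths are, for which the map
$$
\phi:L(f)\to L(\tW)^\iota\oplus L(\tW_0),\qquad
\Delta_i\mapsto(\delta_i+\iota\delta_i,\,0),\quad
\Delta_j^\pm\mapsto(\delta_j,\,\pm\delta_j^0),
$$
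multiplies the intersection form by $2$. Thus the Coxeter--Dynkin diagram of $f$ is given by
\begin{gather*}
(\Delta_i,\Delta_{i'})=(\delta_i,\delta_{i'}+\iota\delta_{i'}),\qquad
(\Delta_i,\Delta_j^\pm)=(\delta_i,\delta_j),\\
(\Delta_j^\eta,\Delta_{j'}^{\eta'})=\tfrac12\left((\delta_j,\delta_{j'})+\eta\eta'(\delta_j^0,\delta_{j'}^0)\right),\qquad \eta,\eta'=\pm .
\end{gather*}
\end{theorem}

\begin{proof}
By Lemma~\ref{points} and Theorem~\ref{algebra}, the function $f_{\tau\ast s}$ is a morsification of $f$ for small $\tau$. After the rescaling (\ref{scale}), one of its critical values lies near each $\tW_s(p_i)$ and two lie near each $\tW_s(p_j)$. We use the given paths, doubling those with $j\in J$. This defines a distinguished basis $\Delta_i$, $\Delta_j^\pm$ up to orientations. We shall find the limits of the periods of these cycles as $\tau\to0$.

\smallskip
a) \emph{The differential equation of the periods.} Modulo $s$, the element $\lambda^me_i$ of $\cH$ is a non-zero multiple of $b^me_i$. So the $e_i$ also form a basis of $\cH$ over $\CC[\lambda,s]$. By Lemma~\ref{graded} they form a basis of $\hH$ over $\CC[[\lambda,s]]$, and
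$$
be_l=\sum_mM_{lm}(\lambda,s)\,e_m ,
$$
where $M_{lm}$ has weighted order at least $\alpha_l+1-\alpha_m$. The terms of exactly this order form the matrix $M^0$ of $b$ on $\cH$. The analytic Brieskorn module of the family $f_s$ is free of rank $\mu$ over $\CC\{\lambda,s\}$ \cite{Gr}. It contains the $e_l$, and they are independent modulo $(\lambda,s)$. Hence they form a basis of it, and the series $M_{lm}$ converge.

For a cycle $\Delta$ in the fibre $f_{\tau\ast s}=\tau\lambda$, let $\Pi^\tau_\Delta(\lambda)$ be the vector with the components $\tau^{1-\alpha_l}\int_\Delta e_l/df_{\tau\ast s}$. These vectors span the space of solutions of the equation
\begin{equation}\label{ode}
\frac{d}{d\lambda}\left(M^\tau\Pi\right)=\Pi,\qquad
M^\tau_{lm}(\lambda)=\tau^{\alpha_m-\alpha_l-1}M_{lm}(\tau\lambda,\tau\ast s).
\end{equation}
As $\tau\to0$, the matrix $M^\tau$ tends to $M^0(\lambda,s)$ uniformly on compact sets. The latter is invertible outside the critical values of $W_s$, since the cokernel of $b$ is supported at these values.

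The limit equation is the equation of the periods of $\cH$. It is the direct sum of two equations. For $(\delta,\delta^0)\in(L(\tW)^\iota\oplus L(\tW_0))\otimes\CC$, let $\Pi^0_{(\delta,\delta^0)}$ be the vector consisting of the periods over $\delta$ multiplied by $2$ and of the periods over $\delta^0$ multiplied by $2\sqrt{-1}$. This identifies $(L(\tW)^\iota\oplus L(\tW_0))\otimes\CC$ with the space of solutions of the limit equation, compatibly with the monodromy.

\smallskip
b) \emph{The cycles $\Delta_j^+$ and $\Delta_j^-$ are orthogonal.} Consider a small fixed circle around $\tW_s(p_j)$. The monodromy of (\ref{ode}) along it is the product of the reflections in $\Delta_j^\pm$. Its trace is $\mu-4+(\Delta_j^+,\Delta_j^-)^2$. The monodromy of the limit equation is a reflection in each of the two summands and has trace $\mu-4$. By continuity, $(\Delta_j^+,\Delta_j^-)=0$.

\smallskip
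c) \emph{For suitable orientations, $\Pi^\tau_\Delta\to\Pi^0_{\phi(\Delta)}$ for each basis cycle $\Delta$.} Let $u_\tau$ be the rescaled critical value at which $\Delta$ vanishes, let $u$ be its limit, and let $D$ be a small fixed closed disc around $u$. One has
$$
\Pi^\tau_\Delta=(\lambda-u_\tau)^{n/2-1}h_\tau(\lambda)
$$
with $h_\tau$ holomorphic on $D$. Indeed, if $D$ contains a second critical value, the periods are bounded near it and are single valued there by b).

We first compute the limit of $h_\tau(u_\tau)$. At a Morse point, the leading coefficient of the period of a form with coefficient $P$ is $P/\sqrt{\Hess}$, up to a constant depending only on $n$ \cite{AGV}. A form divisible by $b$ has leading coefficient zero. So, by (\ref{scale}) and (\ref{deg}), the components of $h_\tau(u_\tau)$ corresponding to $[P]$ and $\langle P\rangle$ are, up to this constant,
$$
\frac{P}{\sqrt{\sigma^6\Hess F_\sigma}}\qquad\text{and}\qquad
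\frac{\sigma^{-3}NP}{\sqrt{\sigma^6\Hess F_\sigma}} .
$$
We apply Lemma~\ref{points}, equation (\ref{hessW}) and the equalities $\Hess\tW_s=8\Hess W_s$ and $\Hess\tW_{0,s}=64\Hess W_{0,s}$. The two limits are
$$
\frac{4P}{\sqrt{\Hess\tW_s}},\ \ 0\quad\text{for }\Delta_i;\qquad
\frac{2P}{\sqrt{\Hess\tW_s}},\ \ \frac{\pm2\sqrt{-1}\,P}{\sqrt{\Hess\tW_{0,s}}}\quad\text{for }\Delta_j^\pm .
$$
The periods of an invariant form over $\delta_i$ and over $\iota\delta_i$ are equal. So, for suitable orientations and a suitable labelling of the two cycles $\Delta_j^\pm$, these limits are the leading coefficients of $\Pi^0_{\phi(\Delta)}$.

Now put $m_\tau=\max_{\partial D}|h_\tau|$. By (\ref{ode}), every sequence $\tau\to0$ has a subsequence along which $h_\tau/m_\tau$ converges uniformly on $\partial D$, and hence on $D$. Its limit $h$ is non-zero, and $(\lambda-u)^{n/2-1}h$ solves the limit equation. This solution changes sign under the local monodromy, since $n$ is odd. Therefore it corresponds to a multiple of $(\delta_i+\iota\delta_i,0)$, respectively to a combination of $(\delta_j,0)$ and $(0,\delta_j^0)$. Such a solution is determined by its leading coefficient, as one sees from the components corresponding to $(1,0)$ and $(0,1)$. In particular $h(u)\ne0$. Since $h_\tau(u_\tau)$ converges, it follows that $m_\tau$ stays bounded and that every limit point of $\Pi^\tau_\Delta$ equals $\Pi^0_{\phi(\Delta)}$. By (\ref{ode}), the convergence extends along any path avoiding the critical values of $W_s$.

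\smallskip
d) \emph{Intersection numbers.} Let $\Delta$ be a basis cycle and write $\phi(\Delta)=(\delta,\delta^0)$. We apply the Picard--Lefschetz formula to the loop around one critical value of $W_s$ and pass to the limit by c). For $i\in I$ and for $j\in J$ this gives
\begin{align*}
(\Delta,\Delta_i)\,\phi(\Delta_i)&=(\delta,\delta_i)\,(\delta_i+\iota\delta_i,\,0),\\
(\Delta,\Delta_j^+)\,\phi(\Delta_j^+)+(\Delta,\Delta_j^-)\,\phi(\Delta_j^-)&=\left((\delta,\delta_j)\,\delta_j,\ (\delta^0,\delta_j^0)\,\delta_j^0\right).
\end{align*}
Hence $2(\Delta,\Delta_i)=(\delta,\delta_i+\iota\delta_i)$ and $2(\Delta,\Delta_j^\pm)=(\delta,\delta_j)\pm(\delta^0,\delta_j^0)$, as claimed.
\end{proof}

A Coxeter--Dynkin diagram determines the integral Seifert form, the monodromy operator and the monodromy group \cite{AGV}. So all of these can be read off from the orbifold, and they do not depend on the choice of $G$.

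\section{Duality of zeta functions}

For an isolated singularity in $m$ variables with monodromy operator $h$, the reduced zeta function is $\tz(t)=\det(1-th)^{(-1)^{m-1}}$. An invertible polynomial $\sum_i\prod_jx_j^{E_{ij}}$ has the canonical degree $d=\det E$, and its canonical weights are its weights for this degree. They are called reduced if their greatest common divisor is $1$. The transpose is defined by the matrix $E^T$.

We use the following case of \cite[Theorem~1]{EG1}. If $W$ is of chain or loop type in $m$ variables and the canonical weights of $W$ and of $W^T$ are reduced, then
\begin{equation}\label{EG}
\tz_{W^T}(t)=\left(\tz_W^{\,\ast}(t)\right)^{(-1)^{m-1}}.
\end{equation}
Let $d$ be even. The suspension $g=W^T+x_0^2$ is an invertible polynomial whose canonical weights have greatest common divisor $2$. Its reduced degree is $d$. Saito duality does not commute with suspension, and the dual of $g$ is in general not a suspension of $W$. In this section $n$ may again have either parity.

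\begin{theorem}\label{duality}
Let $W$ be a non-degenerate invertible polynomial of chain or loop type in $n-3$ variables, whose canonical degree $d$ is divisible by $4$. Suppose that the canonical weights of $W$ and of $W^T$ are reduced. Suppose also that exactly three canonical weights of $W$ are odd and that their sum is less than $d/2$. Let $x_1,x_2,x_3$ be the corresponding variables, let $f$ be the germ {\rm(\ref{f})} and let $g=W^T+x_0^2$. Then
$$
\tz_f(t)=\left(\tz_g^{\,\ast}(t)\right)^{(-1)^{n-1}},
$$
where the Saito dual is taken with respect to $d$.
\end{theorem}

\begin{proof}
Let $h_W$ be the monodromy transformation of $W$ given by the $\CC^\ast$-action. Then $h_W^{d/2}$ is the map $(x,z)\mapsto(-x,z)$, so $W$ satisfies the assumptions of Section~\ref{setup}. Write $\tz_W(t)=\prod_{m|d}(1-t^m)^{s_m}$. Apart from the reducing factor $(1-t)^{-1}$, the factor with index $m$ comes from the orbits of $h_W$ of length $m$ in the Milnor fibre. Such an orbit lies in $\{x=0\}$ if and only if $d/m$ is even. Hence
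$$
\tz_{W_0}(t)=\prod_{d/m\ {\rm even}}(1-t^m)^{s_m}.
$$
The forms $P\,dx\,dz$ with $P$ even are those on which $h_W^{d/2}=-1$. Their contribution to $\tz_W$ is $\prod_{d/m\ {\rm odd}}(1+t^{m/2})^{s_m}$. Adding three squares inverts this function and replaces $t$ by $-t$. The substitution has no effect, because all these $m/2$ are even. So, by Theorem~\ref{spectrum},
\begin{equation}\label{zf}
\tz_f(t)=\prod_{d/m\ {\rm even}}(1-t^m)^{s_m}\prod_{d/m\ {\rm odd}}(1+t^{m/2})^{-s_m}.
\end{equation}
On the other hand, (\ref{EG}) gives
$$
\tz_g(t)=\tz_{W^T}(-t)^{-1}=\prod_{m|d}\left(1-(-t)^{d/m}\right)^{(-1)^ns_m}.
$$
If $d/m$ is even, the Saito dual of $1-(-t)^{d/m}$ is $(1-t^m)^{-1}$. If $d/m$ is odd, this binomial equals $(1-t^{2d/m})/(1-t^{d/m})$, and its Saito dual is $1+t^{m/2}$. Comparison with (\ref{zf}) completes the proof.
\end{proof}

\begin{example}
Let $p\ge12$ be divisible by $4$, with $p\not\equiv1\bmod7$ and $p\not\equiv0\bmod43$. Let $W=x_1^7x_2+x_2^7x_3+x_3^p$. The canonical weights of $W$ and $W^T$ are $(6p+1,7p-7,49)$ and $(7p,6p,43)$, and $d=49p$. By Theorem~\ref{duality}, the singularities
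\begin{align*}
f&=\det X+X_{11}^3X_{12}+X_{22}^3X_{23}+X_{33}^{p/2},\\
g&=x_0^2+x_1^7+x_1x_2^7+x_2x_3^p
\end{align*}
are Saito dual. Corollary~\ref{notqh} applies with $\gamma_0=(12p+100)/49p$. So the spectrum of $f$ is not that of any quasihomogeneous singularity. For $p=12$ one has $d=588$, $\mu(f)=259$ and
$$
\tz_f(t)^{-1}=\frac{(1-t)(1+t^6)(1+t^{294})}{1+t^{42}},\qquad
\tz_g(t)^{-1}=\frac{(1+t^7)(1-t^{588})}{(1+t)(1+t^{49})}.
$$
\end{example}

\begin{remarks}
{\bf 1.} C.~Hertling \cite{He2} proved that the variance of the spectrum of a quasihomogeneous singularity is one twelfth of the difference between the largest and the smallest spectral number. (His conjectured inequality for arbitrary singularities was disproved in \cite{BKL}.) Ebeling and Takahashi \cite{ET1} proved the corresponding equality for orbifolds. By Theorem~\ref{spectrum} it holds for all the germs (\ref{f}), including those of Corollary~\ref{notqh}.

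\noindent{\bf 2.} The construction is special to an involution with three odd variables, since it depends on the constants in (\ref{cayley}). We do not determine which orbifolds by other groups are realized by isolated singularities. The finite order in Theorem~\ref{spectrum} refers to the action on homology. We make no claim about the geometric monodromy or about an equivalence of categories.
\end{remarks}

\end{document}
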